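\documentclass[10pt]{amsart}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{sublemma}{Lemma}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\V{\mathrm{V}}
\newcommand\M{\mathrm{M}}
\newcommand\Ord{\mathrm{Ord}}
\newcommand\HOD{\mathrm{HOD}}
\newcommand\Add{\mathrm{Add}}
\newcommand\ZF{\mathsf{ZF}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\GBC{\mathsf{GBC}}
\newcommand\ETR{\mathsf{ETR}}
\newcommand\GCH{\mathsf{GCH}}
\newcommand\Aa{\mathbb{A}}
\newcommand\Bb{\mathbb{B}}
\newcommand\Pp{\mathbb{P}}
\newcommand\Qq{\mathbb{Q}}
\newcommand\Xcal{\mathcal{X}}
\newcommand\rest{\upharpoonright}
\newcommand\forces{\Vdash}
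\newcommand\seq[1]{\langle #1\rangle}
\newcommand\bv[1]{[\![#1]\!]}

\title{The outer core and open determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article determines what it takes for the sequence of inner mantles to come to an end. Over G\"odel--Bernays set theory we show: $(A)$ the sequence halts in every tame class forcing extension if and only if open class games are determined; $(B)$ it exists along every class well-order in every tame, countably strategically closed extension if and only if clopen class games are determined; $(C)$ it can be a strictly decreasing sequence of models of $\ZFC$ along every class well-order; and $(D)$ every countable model of $\ZFC$ is the $\Ord$-th term of a strictly decreasing sequence of inner mantles. Result $(C)$ answers a question of Reitz and Williams, and $(D)$ confirms a conjecture of Fuchs, Hamkins, and Reitz.
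\end{abstract}

\maketitle

\section{Introduction}

A \emph{ground} of a model of set theory is an inner model of $\ZFC$ over which it is a set forcing extension. Grounds are uniformly definable, by work going back to Laver and Woodin \cite{Lav07,FHR15}, and their intersection is the \emph{mantle}. Usuba \cite{Usu17} proved that the mantle satisfies $\ZFC$ and is unchanged by set forcing. The mantle may have proper grounds of its own. Fuchs, Hamkins, and Reitz \cite{FHR15} therefore proposed to repeat the construction until no forcing is left to remove, and they called the model reached in this way the outer core.

Since this is a recursion on proper classes, its natural setting is $\GBC$, G\"odel--Bernays set theory with global choice. If $\Gamma$ is a class well-order, we also write $\Gamma$ for a new point on top of it.

\begin{definition}
Let $\M(X)$ be the mantle of $X$ if $X$ is an inner model of $\ZFC$. Any other class has no grounds, and for it we put $\M(X)=X$. The \emph{sequence of inner mantles along $\Gamma$}, if it exists, is the class $\seq{\M^\xi:\xi\le\Gamma}$ with $\M^0=\V$, with $\M^{\xi+1}=\M(\M^\xi)$, and with intersections at limits. The sequence \emph{halts} if it exists along some $\Gamma$ with $\M(\M^\Gamma)=\M^\Gamma$. If this last term satisfies $\ZFC$, it is the \emph{outer core}.
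\end{definition}

Thus the sequence can halt in two ways. It can reach the outer core, or it can reach a limit stage at which $\ZFC$ fails.

Fuchs, Hamkins, and Reitz raised the problem of when the inner mantles and the outer core exist. They conjectured that every model of $\ZFC$ is the $\alpha$-th inner mantle of another, including for $\alpha=\Ord$; see also \cite{Ham12}. Reitz and Williams \cite{RW19} treated sequences of set length. As their main open problem they asked whether the sequence can be taken to $\Ord$ and beyond, and whether it can fail to stabilize along every class well-order. Williams \cite{Wil21} studied the first limit stage, showing that $\M^\omega$ can be undefinable and that it can fail to satisfy choice. In the other direction, an extendible cardinal makes the mantle a ground \cite{Usu19}, so that the outer core is reached in one step.

Our first main theorem gives the exact strength of the assertion that the process comes to an end. \emph{Open determinacy} and \emph{clopen determinacy} refer throughout to games of length $\omega$ with a proper class of possible moves \cite{GH17}. A class forcing is \emph{tame} if it is pretame and forces the power set axiom; such forcing preserves $\GBC$ \cite{Fri00}. We state the results for countable models, not necessarily transitive, only so that generic filters exist.

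\begin{maintheorem}\label{main:open}
For a countable model of $\GBC$ the following are equivalent.
\begin{enumerate}
\item Open determinacy holds.
\item In every tame class forcing extension the sequence of inner mantles halts.
\item Every tame class forcing extension whose inner mantles all satisfy $\ZFC$ has an outer core.
\end{enumerate}
\end{maintheorem}

The principle $\ETR$ of \emph{elementary transfinite recursion} says that every first-order recursion, with class parameters, along a class well-order has a solution. Gitman and Hamkins \cite[Theorem 9]{GH17} proved that over $\GBC$ it is equivalent to clopen determinacy. Up to forcing, the recursion defining the inner mantles is as hard as any other.

\begin{maintheorem}\label{main:clopen}
A countable model of $\GBC$ satisfies $\ETR$ if and only if, in each of its tame, countably strategically closed class forcing extensions, the sequence of inner mantles exists along every class well-order.
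\end{maintheorem}

Clopen determinacy does not imply open determinacy \cite{Hac19,Sat20}. In the gap between them we find the models asked for by Reitz and Williams.

\begin{maintheorem}\label{main:never}
If $\GBC+\ETR$ is consistent, then it has a model in which, along every class well-order, the inner mantles exist, satisfy $\ZFC$, and strictly decrease. This model has no outer core.
\end{maintheorem}

The same construction proves the conjecture about $\Ord$. No class recursion principle is needed for this.

\begin{maintheorem}\label{main:ord}
Let $\Gamma$ be a nonempty class well-order in a countable model $(\V,\Xcal)$ of $\GBC$. In some tame class forcing extension the inner mantles along $\Gamma$ exist, satisfy $\ZFC$, and strictly decrease. If $\Gamma$ has a largest element or has no cofinal subset, then moreover $\M^\Gamma=\V$. In particular, every countable model of $\ZFC$ is the $\Ord$-th inner mantle of a model in which the sequence does not stabilize earlier.
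\end{maintheorem}

The analogue of the last assertion for iterated $\HOD$ is due to Zadro\.zny \cite{Zad83}. We borrow two ideas from earlier work on the mantle: a set is kept in the mantle by coding it cofinally often into the $\GCH$ pattern \cite{Rei07,FHR15}, and codes for codes are arranged along a tree \cite{Wil21}. The main new difficulty is at limit stages. Our forcing has to be defined without knowing the outcome of the recursion it simulates, so we cannot predict which limit stages will occur or what will disappear at them. We deal with this by constructing a family of models of $\ZFC$ whose intersections can all be computed at once.

Section~\ref{sec:coding} builds this family and shows that on it the mantle acts as a derivative operation on trees. Section~\ref{sec:lower} uses the derivative to solve games. Section~\ref{sec:upper} shows that open determinacy makes the sequence halt, and completes the proofs of the first three main theorems. Section~\ref{sec:ord}, which depends only on Section~\ref{sec:coding}, proves the fourth. We close with some questions.

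\section{Coding a forest into the inner mantles}\label{sec:coding}

Fix a countable model $(\V,\Xcal)$ of $\GBC$. We use three standard facts about set forcing \cite[Chapter 15]{Jec03}. The first is Easton's lemma. The second is that mutually generic extensions intersect in the ground model. The third is the intermediate model theorem: if $W\subseteq N\subseteq W[h]$ are models of $\ZFC$, then $W$ is a ground of $N$ and $N$ is a ground of $W[h]$.

For each ordinal $i$ let $\mu_i=\beth_{\omega\cdot(i+1)}$ and $\kappa_i=\mu_i^+$. Put
\[
\Qq_i=\begin{cases}\Add(\kappa_i,\kappa_i^{+++})&\text{if }2^{\kappa_i}=\kappa_i^+,\\ \Add(\kappa_i^+,1)&\text{otherwise,}\end{cases}
\]
all computed in $\V$. This poset is $\mathord\le\mu_i$-closed and weakly homogeneous, and it reverses the truth value of the $\GCH$ at $\kappa_i$. Let $\Pp$ be the product of the $\Qq_i$ with arbitrary set supports. Subscripts, as in $\Pp_{<i}$, $\Pp_{[m,\theta)}$, or $\Pp_{\ne i}$, denote restriction to those coordinates. We have $|\Pp_{<i}|<\mu_i$, while $\Pp_{\ge i}$ is $\mathord\le\mu_i$-closed. So $\Pp$ is a progressively closed product and is tame \cite{Rei07}. It is also weakly homogeneous.

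Let $G\subseteq\Pp$ be generic, with coordinates $g_i\subseteq\Qq_i$. Every set in $\V[G]$ belongs to some $\V[G_{<\theta}]$. For a set of ordinals $D\in\V[G]$ write $G\rest D=\{(i,q):i\in D,\ q\in g_i\}$. Note that $G\rest D$ determines $D$.

\begin{lemma}[Switch lemma]\label{lem:switch}
Let $W$ be an inner model of $\ZFC$ with $\V\subseteq W\subseteq\V[G]$. Then $W$ has the same strong limit cardinals as $\V$, and $\kappa_i=(\mu_i^+)^W$ for all $i$. If $W\subseteq\V[G_{\ne i}]$, then $W$ agrees with $\V$ about the $\GCH$ at $\kappa_i$. If $g_i\in W$, then it disagrees.
\end{lemma}

\begin{proof}
The factorization $\V[G]=\V[G_{\ge i}][G_{<i}]$ into closed and small forcing shows that $\mu_i$ remains a strong limit and $\kappa_i$ remains a cardinal. Every uncountable strong limit cardinal of $\V$ is some $\mu_i$ or a limit of them. This gives the first assertion.

Let $W_0$ be $\V$ or $\V[g_i]$, and let $W_1=W_0[G_{>i}][G_{<i}]$. The first of these two extensions adds no $\mu_{i+1}$-sequences, by Easton's lemma, and the second is by forcing of size less than $\mu_i$. So $W_0$ and $W_1$ agree about $\kappa_i^+$, about $\kappa_i^{++}$, and about whether $\kappa_i^{++}$ injects into $\mathcal P(\kappa_i)$. Every model of $\ZFC$ between them agrees too.
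\end{proof}

Discarding infinitely many coordinates one at a time does not remove all trace of them. For $m\le\theta$ define the \emph{germ}
\[
H_{m,\theta}=\{p\in\Pp_{[m,\theta)}:p(i)\in g_i\text{ for all but finitely many }i\}.
\]
It belongs to $\V[G_{\ne i}]$ for every $i$. If $m\le n\le\theta$, then $H_{m,\theta}$ and the pair $(H_{m,n},H_{n,\theta})$ are definable from each other. For example, $H_{0,\omega}$ belongs to $\V[G_{[n,\omega)}]$ for all $n<\omega$, although by density it does not belong to $\V$.\footnote{Sets of the same kind appear to survive into the limit stages for the full-support forcing of \cite{RW19}. We do not use the results of that paper.} The next lemma says that the germ is the only trace left. It is the key to all our limit stages.

\begin{lemma}[Support lemma]\label{lem:support}
Let $x\in\V[G_{[m,\theta)}]$ be a set of ordinals and let $D\subseteq[m,\theta)$ belong to $\V[G]$. If $x\in\V[G_{\ne i}]$ for every $i\in[m,\theta)\setminus D$, then $x\in\V[H_{m,\theta},G\rest D]$.
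\end{lemma}

\begin{proof}
Let $J=[m,\theta)$ and let $\tau$ be a $\Pp_J$-name for $x$. By mutual genericity $x\in\V[G_{J\setminus\{i\}}]$ for $i\in J\setminus D$. For $i\in J$ let $E_i$ be the dense open set of conditions in $\Pp_J$ which either force $\tau\notin\V[\dot G_{J\setminus\{i\}}]$, or force $\tau=\sigma$ for some $\Pp_{J\setminus\{i\}}$-name $\sigma$.

Call $p\in\Pp_J$ \emph{good at $i$} if the set of $r\in\Pp_{[m,i)}$ with $r\cup(p\rest[i,\theta))\in E_i$ is dense in $\Pp_{[m,i)}$. This property passes to stronger conditions. Any condition can be made good at $i$ by strengthening it only on $[i,\theta)$, since there are fewer than $\mu_i$ conditions $r$ to attend to and $\Pp_{[i,\theta)}$ is $\mathord\le\mu_i$-closed. Do this for each $i\in J$ in increasing order. Coordinate $j$ changes only at steps $i\le j$, and $j\le\mu_j$, so lower bounds exist at limit steps. Thus the conditions which are good at every $i$ are dense. Fix such a condition $p\in G_J$. For each $i\in J\setminus D$ there are then $r_i\in G_{[m,i)}$ and a $\Pp_{J\setminus\{i\}}$-name $\sigma_i$ with
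\begin{equation}\label{eq:good}
r_i\cup(p\rest[i,\theta))\forces\tau=\sigma_i.
\end{equation}

We claim that $\alpha\in x$ if and only if some $q\le p$ forces $\alpha\in\tau$, belongs to $H_{m,\theta}$, and satisfies $q(i)\in g_i$ for all $i\in D$. This defines $x$ in the required model. If $\alpha\in x$, there is such a $q$ in $G_J$.

Conversely, let $q$ be such a condition. List the coordinates at which $q(i)\notin g_i$ in \emph{decreasing} order, as $i_1>\dots>i_n$. None of them is in $D$. By weak homogeneity and genericity there are automorphisms $\pi_k\in\V$ of $\Qq_{i_k}$ with $q(i_k)\in\pi_k[g_{i_k}]$. Let $G^0=G_J$, and obtain $G^k$ from $G^{k-1}$ by applying $\pi_k$ at coordinate $i_k$. All these filters are $\V$-generic and contain $p$, and $q\in G^n$. Both $G^{k-1}$ and $G^k$ agree with $G$ below $i_k$, so both contain the condition in \eqref{eq:good} for $i=i_k$. They agree with each other away from $i_k$, so they give the same value to $\sigma_{i_k}$, and hence to $\tau$. Therefore $\alpha\in\tau^{G^n}=\tau^{G^0}=x$.
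\end{proof}

We now introduce the combinatorial operation which the mantle will imitate. It is a class version of the derivative used to find superperfect subtrees of $\omega^{<\omega}$; compare \cite{Kec77}.

\begin{definition}
A \emph{forest} is a class partial order $T$ in which the predecessors of each node form a finite chain. A \emph{subforest} is a downward closed subclass. The \emph{derivative} of a subforest $S$ is the subforest
\[
S'=\{t\in S:\{s\in S:s\ge_Tt\}\text{ is a proper class}\}.
\]
\end{definition}

Fix a forest $T\in\Xcal$ which is a proper class. By global choice we may assume that its nodes are the ordinals and that $s<_Tt$ implies $s<t$. Write $\rho(t)$ for the root at or below $t$.

In $\V$ choose a continuous increasing sequence of ordinals $\seq{b_t:t\in\Ord}$, with $b_0=0$, which grows fast enough for the coding below. We call these ordinals \emph{cuts}, and we assign to the node $t$ the \emph{block} $[b_t,b_{t+1})$. In $\V[G]$ define subsets $c_t$ and $D_t$ of this block, by recursion on $t$. The set $c_t\subseteq(b_t,b_{t+1})$ records the following on three consecutive intervals.
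\begin{enumerate}
\item[(C1)] A set of ordinals, chosen in $\V$, which codes the structure $(\V_t,\in)$ of the ground model.
\item[(C2)] The germ $H_{b_{\rho(t)},b_t}$.
\item[(C3)] The set $G\rest\bigcup_{s<_Tt}D_s$.
\end{enumerate}
The last two are subsets of ground model sets which are known once $b_t$ is known. We record them using enumerations of those sets fixed in $\V$. So the three intervals can be laid out in $\V$, and any sufficiently large ordinal can serve as $b_{t+1}$. Let
\[
D_t=\{b_t\}\cup\{i\in(b_t,b_{t+1}): i\in c_t\iff\V\models2^{\kappa_i}\ne\kappa_i^+\}.
\]
Thus reversing the $\GCH$ at exactly the coordinates in $D_t$ writes $c_t$ into the $\GCH$ pattern. The coordinate $b_t$ serves only as a marker.

Let $S\in\Xcal$ be a subforest, and let $m$ be an ordinal with $m\le b_t$ for all $t\in S$. Put $D_S=\bigcup_{t\in S}D_t$. For cuts $\theta\ge m$ define
\[
N_\theta(m,S)=\V[H_{m,\theta},\,G\rest(D_S\cap\theta)],\qquad N(m,S)=\bigcup_\theta N_\theta(m,S).
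\]
The $N_\theta(m,S)$ form an increasing chain of models of $\ZFC$. The recursion which computes $D_t$ for $t\in S$ consults only germs above $m$ and the $g_i$ with $i\in D_S$. Running it inside an inner model gives the following observation.
\begin{itemize}
\item[$(*)$] If an inner model $W\supseteq\V$ contains $H_{m,\theta}$, and contains $G\rest A$ for some set $A\supseteq D_S\cap\theta$, then $N_\theta(m,S)\subseteq W$.
\end{itemize}

\begin{lemma}\label{lem:models}
Let $m$ and $S$ be as above.
\begin{enumerate}
\item[(a)] For each cut $\theta\ge m$ we have $N(m,S)\subseteq N_\theta(m,S)[G_{\ge\theta}]$, and $N(m,S)$ has the same sets of rank less than $\theta$ as $N_\theta(m,S)$.
\item[(b)] $N(m,S)$ is an inner model of $\ZFC$.
\item[(c)] $N(m,S)=\V[G_{\ge m}]\cap\bigcap_{i\notin D_S}\V[G_{\ne i}]$.
\item[(d)] A node $t$ is in $S$ if and only if $g_{b_t}\in N(m,S)$. In that case $c_t$ is the set of $i\in(b_t,b_{t+1})$ such that $N(m,S)\models2^{\kappa_i}=\kappa_i^+$.
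\end{enumerate}
\end{lemma}

\begin{proof}
Write $N$ and $N_\theta$ for these models. The inclusion in (a) follows from $(*)$, as does $N_\theta\subseteq\V[G_{[m,\theta)}]$. By Easton's lemma every set in $\V[G]$ of rank less than $\theta$ lies in $\V[G_{<\theta}]$. The models $\V[G_{<\theta}]$ and $N_\theta[G_{\ge\theta}]$ are mutually generic over $N_\theta$, so their intersection is $N_\theta$. This proves (a). It follows that $N$ contains its own rank initial segments. It is also transitive, is closed under the G\"odel operations, and contains a well-order of each of its elements. This proves (b).

In (c) the inclusion from left to right follows from $(*)$. By the support lemma every set of ordinals on the right belongs to $N$. Suppose that $x$ has least rank among the sets on the right which are not in $N$. Then $x\subseteq y$ for some $y\in N$. Let $f\in N$ be a bijection from an ordinal onto $y$. The set $f^{-1}[x]$ belongs to each model on the right, and hence to $N$. So $x\in N$, a contradiction.

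Finally, (d) follows from (c) and the switch lemma.
\end{proof}

For a nonempty subforest $S$ let $m(S)=b_{\min S}$.

\begin{theorem}\label{thm:step}
Suppose that $S$ is a proper class. The mantle of $N(m,S)$ is $N(m(S'),S')$ if $S'\ne\emptyset$, and it is $\V$ if $S'=\emptyset$.
\end{theorem}

\begin{proof}
Write $N=N(m,S)$.

$(\supseteq)$ Let $W$ be a ground of $N$. From some $\mu_{i_0}$ on, the models $W$ and $N$ have the same cardinals and the same continuum function, and so the same strong limit cardinals. Hence $W$ contains
\[
\{i\in[i_0,\theta):N\models2^{\kappa_i}=\kappa_i^+\}
\]
for every $\theta$. By Lemma~\ref{lem:models}(d) it contains $c_t$ for all sufficiently large $t\in S$. Since $S$ is a proper class, (C1) gives $\V\subseteq W$.

Suppose that $S'\neq\emptyset$, and fix a cut $\theta=b_k>m(S')$. In $\V$ choose for each $t\in S'\cap k$ a node $s(t)\in S$ with $s(t)>_Tt$ and $b_{s(t)}\ge\max(i_0,\theta)$. This function is in $W$, as is the layout of the blocks involved. So $W$ can read the whole sequence $\seq{c_{s(t)}:t\in S'\cap k}$ from its $\GCH$ pattern. From (C3) it recovers $G\rest(D_{S'}\cap\theta)$. The node $\min S'$ is a root, so from (C2) it recovers $H_{m(S'),\theta}$. Thus $N_\theta(m(S'),S')\subseteq W$.

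$(\subseteq)$ Fix a sufficiently large cut $\theta=b_k$. Obtain $S^*$ from $S$ by deleting every node which lies at or above a node of $(S\setminus S')\cap k$. By the definition of $S'$, only a set of nodes is deleted. Also $S^*\cap k=S'\cap k$. Let $m^*=m(S')$ if $S'\ne\emptyset$ and let $m^*=\theta$ otherwise. Put $N^*=N(m^*,S^*)\subseteq N$. By Lemma~\ref{lem:models}(a), the sets of rank less than $\theta$ in $N^*$ all lie in the model which we claim is the mantle. So it is enough to show that $N^*$ is a ground of $N$.

Take a cut $\zeta>\theta$ above the blocks of all deleted nodes, and let $A=N_\zeta(m^*,S^*)$. By the intermediate model theorem $\V[G_{<\zeta}]=A[h]$ for some filter $h$ which is set generic over $A$. Since $G_{\ge\zeta}$ is generic over $A[h]$, the filter $h$ is generic over $A[G_{\ge\zeta}]$, and hence over its submodel $N^*$. Now $N^*[h]$ contains $G_{<\zeta}$, and $D_S$ agrees with $D_{S^*}$ from $\zeta$ on. So $N^*\subseteq N\subseteq N^*[h]$. By the intermediate model theorem $N^*$ is a ground of $N$.
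\end{proof}

It remains to see that the largest of these models is itself a class forcing extension of $\V$.

\begin{lemma}\label{lem:forcing}
There is a tame, countably strategically closed class forcing $\Aa\in\Xcal$ such that $G$ induces a generic filter on $\Aa$ whose extension is $N(0,T)$. Every class of this extension is a class of $\V[G]$, and its classes include $G\rest D_T$ and the system of germs.
\end{lemma}

\begin{proof}
Regard the Boolean completions of the $\Pp_{<\theta}$ as an increasing chain. For a cut $\theta$ let $\Aa_\theta$ be the complete subalgebra generated by the values $\bv{p\in\dot H_{0,\theta}}$ and $\bv{(i,q)\in\dot G\rest(\dot D_T\cap\theta)}$. Then $\V[G\cap\Aa_\theta]=N_\theta(0,T)$, and the $\Aa_\theta$ increase with $\theta$. Let $\Aa$ consist of the nonzero elements of their union.

For $p\in\Pp_{<\theta}$ let $e(p)$ be the least element of $\Aa_\theta$ above $p$. We claim that every $a\in\Aa$ below $e(p)$ is compatible with $p$. Say $a\in\Aa_\zeta$ with $\zeta>\theta$. The generators of $\Aa_\zeta$ are computed from $G\cap\Aa_\theta$ and $G_{[\theta,\zeta)}$ by a fixed recursion. So $a\ge a_0\wedge q$ for some nonzero $a_0\in\Aa_\theta$ and some $q\in\Pp_{[\theta,\zeta)}$. Then $a_0\le e(p)$, so $a_0\wedge p\ne0$, and so $a_0\wedge p\wedge q\neq0$. This proves the claim.

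It follows that $e(p)$ does not depend on $\theta$ and that $e:\Pp\to\Aa$ is a projection. That is, $e$ preserves order, and whenever $a\le e(p)$ there is $p^*\le p$ with $e(p^*)\le a$. Hence $G\cap\Aa$ is generic, and its extension is $N(0,T)$. This holds for every generic $G$, so $\Aa$ forces the power set axiom.

Pretameness passes along the projection. Dense open subclasses of $\Aa$ pull back to dense subclasses of $\Pp$, and a set which is predense below $q$ is mapped to a set which is predense below $e(q)$. Finally, in the closure game of length $\omega$ the second player answers $a_n$ with $e(p_n)\le a_n$, choosing the $p_n$ to be decreasing. The image of a lower bound of the $p_n$ is a lower bound of the play.
\end{proof}

\section{Failing to reach the outer core}\label{sec:lower}

In this section we arrange that computing the inner mantles solves a given game. Let $F$ be a first-order definable operation on classes with $F(X)\subseteq X$. A \emph{tower} for $F$ from $X_0$ is a class $\seq{X_\xi:\xi\le\Gamma}$, indexed by a class well-order, with $X_{\xi+1}=F(X_\xi)$ and with intersections at limits. It \emph{terminates} if $F(X_\Gamma)=X_\Gamma$. Although $\GBC$ does not prove that towers exist, it allows induction along a given tower for first-order statements.

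We first show that forcing gives no help in computing derivatives.

\begin{lemma}\label{lem:descent}
Suppose that $\V[G]$ has a tower of derivatives from $T$. Then each of its terms belongs to $\Xcal$. If it terminates, then $\Xcal$ contains a terminating tower of derivatives from $T$.
\end{lemma}

\begin{proof}
Let $\seq{X_\xi:\xi\le\Gamma}$ and $\seq{Y_\eta:\eta\le\Delta}$ be two such towers. By induction on $\xi$, each $X_\xi$ either equals some $Y_\eta$ or is a subclass of $Y_\Delta'$. The same holds with the towers exchanged. This has two consequences. First, if some $t$ lies in both $X_\Gamma\setminus X_\Gamma'$ and $Y_\Delta\setminus Y_\Delta'$, then $X_\Gamma=Y_\Delta$. So the term from which a given node is removed does not depend on the tower. Second, if both towers terminate, then they have the same last term, and hence the same terms.

Next we use homogeneity. Let $\psi(Y,Z)$ be first-order with parameters from the ground model, and suppose it is forced that at most one class $Y\subseteq\V$ satisfies $\psi(Y,Z)$ for some $Z$. If $p\forces\psi(\dot Y,\dot Z)$, then $p$ decides every statement $\check a\in\dot Y$. Otherwise take $q,r\le p$ deciding it differently, and an automorphism $\pi$ with $\pi q$ compatible with $r$. A common extension forces that $\dot Y$ and $\pi\dot Y$ are different solutions. Thus the solution is definable from the forcing relation, and it belongs to $\Xcal$.

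By the first paragraph this applies to every term of a tower. For a terminating tower it also applies to the relation $s\trianglelefteq t$ which says that every term containing $s$ contains $t$. Let $K$ be the last term. The other terms are exactly the classes $\{t:s\trianglelefteq t\}$ for $s\in T\setminus K$. Index each by the least $s$ which gives it, order the indices by $\trianglelefteq$, and put $K$ on top. This is a terminating tower in $\Xcal$.
\end{proof}

\begin{theorem}\label{thm:realize}
Suppose that $T$ has a single root, and has a nonempty subforest $K\in\Xcal$ with $K'=K$. If the sequence of inner mantles of the extension $N(0,T)$ exists along $\Gamma$, then $\V[G]$ has a tower of derivatives $\seq{T_\xi:\xi\le\Gamma}$ from $T$, and
\[
\M^\xi=N(0,T_\xi)\quad\text{for all }\xi\le\Gamma.
\]
In particular each $\M^\xi$ satisfies $\ZFC$, and $\M(\M^\Gamma)=\M^\Gamma$ if and only if this tower terminates.
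\end{theorem}

\begin{proof}
Work in $\V[G]$. Here $\Gamma$ is still a well-order, as $\Pp$ adds no countable sequences of ordinals. Define $T_\xi=\{t:g_{b_t}\in\M^\xi\}$. We prove by induction on $\xi$ that $\seq{T_\eta:\eta\le\xi}$ is a tower of derivatives from $T$ and that
\[
\M^\xi=\bigcap\{\V[G_{\ne i}]:i\notin D_{T_\xi}\}.
\]
This is a first-order statement in the classes at hand. When it holds, we have $T_\xi\in\Xcal$ by Lemma~\ref{lem:descent}, and so $\M^\xi=N(0,T_\xi)$ by Lemma~\ref{lem:models}(c).

The case $\xi=0$ is Lemma~\ref{lem:models}. Suppose that the statement holds at $\xi$. Then $K\subseteq T_\xi'$, so $T_\xi$ is a proper class and $T_\xi'$ contains the root $0$. Theorem~\ref{thm:step} gives $\M(\M^\xi)=N(0,T_\xi')$, and Lemma~\ref{lem:models}(d) gives $T_{\xi+1}=T_\xi'$. At a limit $\gamma$ we have $T_\gamma=\bigcap_{\xi<\gamma}T_\xi$ by definition. The blocks are disjoint, so $D_{T_\gamma}=\bigcap_{\xi<\gamma}D_{T_\xi}$, and the displayed formula passes to the intersection.
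\end{proof}

We turn to games, working in $(\V,\Xcal)$. A \emph{game} is a nonempty class $U$ of finite sequences which is closed under initial segments. Players I and II take turns extending the current position within $U$. A player who cannot move loses, and II wins every infinite play. After adding dummy moves, every open game has this form, and every clopen game has this form with $U$ well-founded.

Let $U_0$ be the class of positions of even length. For $X\subseteq U_0$ put
\[
C(X)=\{p\in X:\forall y\,(py\in U\to\exists z\ pyz\in X)\},
\]
where $py$ is $p$ followed by the move $y$.

\begin{lemma}\label{lem:game}
If some tower for $C$ from $U_0$ terminates, then $U$ is determined. If $U$ is well-founded, then any such tower along the Kleene--Brouwer order of $U$ terminates.
\end{lemma}

\begin{proof}
If the empty position is in the last term of a terminating tower, then II wins by staying in that term. Otherwise I wins. At a position in $X_\xi\setminus X_{\xi+1}$ he makes a move with no reply in $X_\xi$, so that every legal reply leads to a position removed earlier. Global choice turns these descriptions into strategies.

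Let $\Gamma$ be the Kleene--Brouwer order of a well-founded $U$. This is a class well-order in which each position comes after its proper extensions. We show by induction on $p$ that if $p\in X_{p+1}$, then $p$ is never removed, even from $X_\Gamma$. Each move from $p$ has a reply leading to some $q\in X_p\subseteq X_{q+1}$. By induction these $q$ are never removed, so neither is $p$. Thus $C(X_\Gamma)=X_\Gamma$.
\end{proof}

The operation $C$ involves an alternation of quantifiers, while the derivative asks only whether a class is proper. We bridge the gap by playing from a set of positions simultaneously. Let $T^U$ be the tree, ordered by extension, of all finite sequences $\seq{(\alpha_1,a_1),\dots,(\alpha_n,a_n)}$, including the empty one, such that
\begin{itemize}
\item $a_1\subseteq\dots\subseteq a_n$ and $a_j\subseteq U_0\cap\V_{\alpha_j}$ for each $j$; and
\item whenever $j<n$, $p\in a_j$, $y\in\V_{\alpha_{j+1}}$, and $py\in U$, there is $z$ with $pyz\in a_{j+1}$.
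\end{itemize}
For $X\subseteq U_0$ let $T^U[X]$ be the subforest of those nodes all of whose sets $a_j$ are subsets of $X$.

\begin{lemma}\label{lem:simulate}
$T^U[X]'=T^U[C(X)]$.
\end{lemma}

\begin{proof}
The root belongs to both sides, because $\seq{(\alpha,\emptyset)}$ is a node for every $\alpha$. Let $t\in T^U[X]$ have last set $a$.

Suppose that $a\subseteq C(X)$. By reflection there are arbitrarily large $\alpha$ such that, whenever $p\in a$, $y\in\V_\alpha$, and $py\in U$, some $pyz$ lies in $X\cap\V_\alpha$. For all large enough such $\alpha$, appending $(\alpha,X\cap\V_\alpha)$ to $t$ gives a node of $T^U[X]$. So $t\in T^U[X]'$.

Suppose instead that $p\in a\setminus C(X)$, and let $y$ be a move from $p$ with no reply in $X$. In an extension of $t$ within $T^U[X]$, every new pair $(\alpha_j,a_j)$ has $y\notin\V_{\alpha_j}$. This bounds both $\alpha_j$ and the rank of $a_j$, so these extensions form a set.
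\end{proof}

The map $X\mapsto T^U[X]$ commutes with intersections, and $X$ can be read off from the nodes $\seq{(\alpha,\{p\})}$ of $T^U[X]$. So towers for $C$ from $U_0$ correspond, term by term, to towers of derivatives from $T^U$.

\begin{theorem}\label{thm:lower}
For each game $U\in\Xcal$ there is a tame, countably strategically closed class forcing extension of $(\V,\Xcal)$ with the following properties.
\begin{enumerate}
\item[(a)] All its inner mantles satisfy $\ZFC$.
\item[(b)] If its sequence of inner mantles halts, then $U$ is determined in $(\V,\Xcal)$.
\item[(c)] If $U$ is well-founded and the sequence exists along the Kleene--Brouwer order of $U$, then $U$ is determined in $(\V,\Xcal)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use the extension $N(0,T)$ of Lemma~\ref{lem:forcing} with $T=T^U$. Theorem~\ref{thm:realize} applies with $K=T^U[\emptyset]$, and it gives (a). Under the hypothesis of (b) or (c) it also gives a tower of derivatives in $\V[G]$. This tower terminates: in case (b) by Theorem~\ref{thm:realize}, and in case (c) by the argument of Lemma~\ref{lem:game}, applied to the corresponding tower for $C$. By Lemma~\ref{lem:descent} there is a terminating tower of derivatives in $\Xcal$. So $\Xcal$ contains a terminating tower for $C$, and $U$ is determined.
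\end{proof}

\section{Reaching the outer core}\label{sec:upper}

In this section we prove that open determinacy makes the sequence of inner mantles halt. Open determinacy is a principle about monotone inductions, and the mantle is not monotone in the model. The proof therefore has two parts. We first show that positive inductions close, and then use the low complexity of the mantle to simulate its iteration by a positive induction. We work in $\GBC$, and recall that open determinacy implies $\ETR$.

A \emph{positive operator} has the form $\Phi(I)=\{x:\varphi(x,I)\}$, where $\varphi$ is first-order, may have class parameters, and has only positive occurrences of $I$. Its \emph{stages} along a class well-order are given by $I_0=\emptyset$, by $I_{\xi+1}=\Phi(I_\xi)$, and by unions at limits. They increase. A class $Y$ is \emph{closed} if $\Phi(Y)\subseteq Y$.

No novelty is claimed for the next two lemmas. The first is a form of Sato's inductive dichotomy \cite{Sat20}, and the second uses the stage comparison relations of Moschovakis \cite{Mos74}.

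\begin{lemma}\label{lem:dichotomy}
Assume open determinacy. Let $\Phi$ be a positive operator and let $a$ be a set. Either $a$ belongs to a stage of $\Phi$ along some class well-order, or some closed class omits $a$.
\end{lemma}

\begin{proof}
Put $\varphi$ in negation normal form and play the evaluation game, starting from the assertion $a\in I$. Verifier chooses at $\exists$ and $\vee$, and Refuter at $\forall$ and $\wedge$. From an assertion $y\in I$ play passes to $\varphi(y,I)$. Any other literal ends the game according to its truth value. Refuter wins infinite plays.

Suppose that Verifier has a winning strategy. The positions consistent with it form a well-founded tree. Use $\ETR$ to form the stages along its Kleene--Brouwer order. By induction, the assertion at position $\xi$ is true of $I_\xi$. So $a$ belongs to a stage.

Suppose that Refuter has a winning strategy. Let $Y$ consist of those $y$ for which $y\in I$ is never asserted in a play consistent with it. By induction on subformulas, every assertion which arises in such a play is false of $Y$. So $Y$ is closed and omits $a$.
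\end{proof}

\begin{lemma}\label{lem:close}
Assume open determinacy. For each positive operator $\Phi$ there is a class well-order $\Gamma$ with $\Phi(I_\Gamma)=I_\Gamma$.
\end{lemma}

\begin{proof}
Given the stages of $\Phi$ along a class well-order, write $|x|=\xi$ if $x\in I_{\xi+1}\setminus I_\xi$, and write $|x|=\infty$ if $x$ is in none of these stages. Let $\Psi$ be the positive operator which generates two relations $\preceq$, $\prec$ and a symbol $\bot$ by the following rules.
\begin{enumerate}
\item If $x\in\Phi(\{z:z\prec y\})$, then $x\preceq y$.
\item If $x\preceq x$ and $y\notin\Phi(\{z:x\not\preceq z\})$, then $x\prec y$.
\item If $x\prec y$ and $y\preceq x$ for some $x$ and $y$, then $\bot$.
\end{enumerate}

Form the stages of $\Phi$ and $\Psi$ along the same class well-order. We claim that if $x\preceq y$ holds at stage $\xi$, then $|x|<\xi$ and $|x|\le|y|$, and that if $x\prec y$ holds at stage $\xi$, then $|x|<\xi$ and $|x|<|y|$. Assume this at $\xi$. The class in rule (1) is then contained in $I_{\min(\xi,|y|)}$, and when $x\preceq x$ the class in rule (2) includes $I_{|x|}$. This gives the claim at $\xi+1$, and limits are immediate. So $\bot$ belongs to no stage of $\Psi$. By Lemma~\ref{lem:dichotomy} we may fix class relations $\preceq$ and $\prec$ which are closed under (1) and (2), and for which the premise of (3) fails.

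Now take the stages of $\Phi$ along any class well-order, and let $|x|<\infty$. We show by induction on $|x|$ that $|x|\le|y|$ implies $x\preceq y$ and that $|x|<|y|$ implies $x\prec y$. If $|x|\le|y|$, then $I_{|x|}\subseteq\{z:z\prec y\}$ by induction, so rule (1) applies. Consequently $\{z:x\not\preceq z\}\subseteq I_{|x|}$, so rule (2) applies when $|x|<|y|$. Since the premise of (3) fails, we conclude that
\begin{equation}\label{eq:stages}
\{z:z\prec x\}=I_{|x|}.
\end{equation}

Let $Y$ be the class of those $x$ which begin no infinite $\prec$-descending sequence. Let $\Gamma$ be the Kleene--Brouwer order of the tree of finite $\prec$-descending sequences from $Y$, and let $\pi(x)$ be the least such sequence ending in $x$. On $Y$, the relation $z\prec x$ implies $\pi(z)<\pi(x)$. Form the stages of $\Phi$ along $\Gamma+1$. If $|x|<\infty$, then \eqref{eq:stages} shows that $x\in Y$ and that each $\eta<|x|$ equals $|z|$ for some $z\prec x$. By induction $|x|\le\pi(x)<\Gamma$. So $I_{\Gamma+1}=I_\Gamma$.
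\end{proof}

We next isolate the property of the mantle which takes the place of monotonicity.

\begin{definition}
An operation $F$ with $F(X)\subseteq X$ is \emph{local} if there is a class relation $R$ such that, for every class $X$ and every $x\in X$,
\[
x\notin F(X)\iff\exists r\,\forall\theta\ R(x,r,\theta,X\cap\V_\theta).
\]
\end{definition}

\begin{lemma}\label{lem:local}
The operation $\M$ is local.
\end{lemma}

\begin{proof}
We use the analysis of ground model definability in \cite[Section 2]{BHTU16}. The assertion that a parameter defines a ground, over which the universe is the extension by a given filter on a given poset, is $\Pi_2$. Every ground is defined in this way, and membership in it is computed correctly in every sufficiently large rank initial segment. Hence there is a $\Pi_2$ formula $\psi$ such that $\ZFC$ proves that $x$ is outside the mantle if and only if $\exists r\,\psi(x,r)$.

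Let $R(x,r,\theta,u)$ say that, if $\theta>\omega$ is a limit ordinal above the ranks of $x$ and $r$, then both of the following hold.
\begin{itemize}
\item The set $u$ is transitive, includes $\theta$, and is closed under the G\"odel operations. It contains $r$, each $u\cap\V_\alpha$ with $\alpha<\theta$, and a well-order of each of its elements.
\item If $u$ satisfies that every set is equinumerous with an ordinal, then $u\models\psi(x,r)$.
\end{itemize}
The first clause holds of all the relevant $X\cap\V_\theta$ exactly when $X$ is an inner model of $\ZFC$ containing $r$. In that case the second clause concerns the beth fixed points $\theta$ of $X$, where $X\cap\V_\theta$ is $\Sigma_1$-elementary in $X$. So it holds for all $\theta$ exactly when $X\models\psi(x,r)$.
\end{proof}

The next theorem is analogous to the fact, going back to Gandy, that nonmonotone $\Pi^0_1$ and $\Sigma^0_2$ inductions on the integers close by $\omega_1^{\mathrm{CK}}$; see \cite{RA74}.

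\begin{theorem}\label{thm:upper}
Assume open determinacy. Every local operation has a terminating tower from $\V$. In particular, the sequence of inner mantles halts.
\end{theorem}

\begin{proof}
Let $F$ be local by virtue of $R$. We may assume that $R(x,r,\theta,u)$ implies $R(x,r,\alpha,u\cap\V_\alpha)$ for $\alpha<\theta$. A \emph{piece} of a class $X$ is a pair $(\theta,X\cap\V_\theta)$. Say that $(x,r)$ \emph{names} $X$ if $x\in X$ and $R(x,r,\theta,u)$ holds for every piece $(\theta,u)$ of $X$. In that case $x\in X\setminus F(X)$, so a pair names at most one term of a tower. Every $X$ with $F(X)\ne X$ has a name.

We will generate the pieces of the terms of a tower by a positive induction. For a class $I$, let $I^{x,r}$ be the class of pairs $(\theta,u)$ such that for every $\alpha$ above $\theta$ and the rank of $x$ there is $v$ with
\[
(\alpha,v)\in I,\qquad x\in v,\qquad v\cap\V_\theta=u,\qquad R(x,r,\alpha,v).
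\]
This definition is positive in $I$. The witnesses $v$ may be pieces of many different terms. The following compactness property shows that this does no harm.

\begin{sublemma}\label{slem:compact}
Fix a tower for $F$ from $\V$, and suppose that every member of $I$ is a piece of some $X_\eta$ with $\eta\le\xi$. If $(\theta,u)\in I^{x,r}$, then $(x,r)$ names some $X_\lambda$ with $\lambda\le\xi$, and $(\theta,u)$ is a piece of $X_\lambda$.
\end{sublemma}

\begin{proof}
For each large $\alpha$ let $\eta_\alpha\le\xi$ be least such that $v=X_{\eta_\alpha}\cap\V_\alpha$ is a witness. Let $\lambda\le\xi$ be least such that $\{\alpha:\eta_\alpha\le\lambda\}$ is a proper class. Fix $\beta$ above $\theta$ and the rank of $x$. Each $y\in\V_\beta\setminus X_\lambda$ belongs to a last term, whose index is less than $\lambda$. By the minimality of $\lambda$, only a set of $\alpha$ have $y\in X_{\eta_\alpha}$. By collection there is therefore $\alpha\ge\beta$ with $\eta_\alpha\le\lambda$ and $X_{\eta_\alpha}\cap\V_\beta=X_\lambda\cap\V_\beta$. It follows that $x\in X_\lambda$, that $X_\lambda\cap\V_\theta=u$, and that $R(x,r,\beta,X_\lambda\cap\V_\beta)$. As $\beta$ was arbitrarily large, $(x,r)$ names $X_\lambda$.
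\end{proof}

Define a positive operator by putting $(\theta,w)$ into $\Phi(I)$ in each of two cases.
\begin{enumerate}
\item[(i)] There is a set $b$, possibly empty, such that $\{\theta\}\times b\subseteq I$ and $w=\{y\in\V_\theta:\forall u\in b\ y\in u\}$.
\item[(ii)] There are $x$, $r$, and $u\supseteq w$ such that $(\theta,u)\in I^{x,r}$ and
\begin{gather*}
\forall y\in w\ \forall s\ \exists\alpha\,\exists v\ \bigl((\alpha,v)\in I^{x,r}\wedge\neg R(y,s,\alpha,v)\bigr),\\
\forall y\in u\setminus w\ \exists s\ \forall\alpha\,\exists v\ \bigl((\alpha,v)\in I^{x,r}\wedge R(y,s,\alpha,v)\bigr).
\end{gather*}
\end{enumerate}
By Lemma~\ref{lem:close} fix $\Gamma$ with $\Phi(I_\Gamma)=I_\Gamma$. By $\ETR$ form the tower $\seq{X_\xi:\xi\le\Gamma+1}$ for $F$ from $\V$.

\begin{sublemma}\label{slem:sound}
For $\xi\le\Gamma$, every member of $I_\xi$ is a piece of some $X_\eta$ with $\eta\le\xi$.
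\end{sublemma}

\begin{proof}
Use induction on $\xi$; only the step from $\xi$ to $\xi+1$ needs comment. Case (i) produces a piece of the term at the supremum of the indices involved. In case (ii), Lemma~\ref{slem:compact} shows that $(x,r)$ names a term $X_\lambda$ with $\lambda\le\xi$. This term is unique, so all members of $I_\xi^{x,r}$ are pieces of it. The two displayed conditions then say that $F$ keeps the elements of $w$ and removes those of $u\setminus w$. So $w=X_{\lambda+1}\cap\V_\theta$.
\end{proof}

\begin{sublemma}\label{slem:complete}
For $\eta\le\Gamma+1$, every piece of $X_\eta$ belongs to $I_\Gamma$.
\end{sublemma}

\begin{proof}
Use induction on $\eta$, and the fact that $I_\Gamma$ is closed. Case (i) covers $\eta=0$ and limits. If $X_{\eta+1}=X_\eta$, there is nothing to prove. Otherwise let $(x,r)$ name $X_\eta$. By induction every piece of $X_\eta$ is in $I_\Gamma$, and hence in $I_\Gamma^{x,r}$. These pieces witness case (ii) for $u=X_\eta\cap\V_\theta$ and $w=X_{\eta+1}\cap\V_\theta$.
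\end{proof}

By the last two lemmas, each $X_{\Gamma+1}\cap\V_\theta$ equals $X_\eta\cap\V_\theta$ for some $\eta\le\Gamma$, and so includes $X_\Gamma\cap\V_\theta$. Hence $X_{\Gamma+1}=X_\Gamma$.
\end{proof}

The proof gives a bound on the length of the sequence.

\begin{corollary}
If $\kappa$ is inaccessible, then the sequence of inner mantles of $\V_\kappa$ halts at or before the height of the least admissible set containing $\V_\kappa$.
\end{corollary}

\begin{proof}
Every positive first-order induction over $(\V_\kappa,\in)$ closes by that ordinal \cite{BGM71}. Use it as $\Gamma$ in the proof above, carried out in $(\V_\kappa,\V_{\kappa+1})$.
\end{proof}

To finish we need two preservation theorems of Hamkins and Woodin \cite[Main Theorem]{HW18}. Open determinacy is preserved by pretame class forcing, and $\ETR$ is preserved by countably strategically closed pretame class forcing.

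\begin{proof}[Proof of Main Theorem~\ref{main:open}]
If (1) holds, then it holds in every tame extension, and Theorem~\ref{thm:upper} gives (2). Clearly (2) implies (3). If (3) holds, then every game is determined by Theorem~\ref{thm:lower}(a) and (b).
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:clopen}]
If $\ETR$ holds, then it holds in each such extension, where it yields the inner mantles. Conversely, suppose that the inner mantles always exist in these extensions. Then Theorem~\ref{thm:lower}(c) gives clopen determinacy, which is equivalent to $\ETR$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:never}]
Over $\GBC$, open determinacy proves the consistency of $\GBC+\ETR$ \cite{Sat20}. So by the second incompleteness theorem there is a countable model of $\GBC+\ETR$ with an undetermined game $U$. Pass to the extension given by Theorem~\ref{thm:lower}. It satisfies $\ETR$, so the inner mantles exist along each of its class well-orders. They satisfy $\ZFC$ by (a). By (b) no two consecutive terms are equal.
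\end{proof}

\section{Inner mantles to \texorpdfstring{$\Ord$}{Ord} and beyond}\label{sec:ord}

In Section~\ref{sec:lower} the root of the tree was never removed, and so the germs survived forever. To get all the way back to $\V$ we use a forest whose roots are removed gradually. Some germs then linger at limit stages, and we must check that they amount only to set forcing.

\begin{proof}[Proof of Main Theorem~\ref{main:ord}]
First add a closed unbounded class of singular limit ordinals, by forcing with its closed bounded initial segments. Below a condition whose maximum exceeds $\delta$ this forcing is $\mathord\le\delta$-closed. So it is tame and adds no sets. We may therefore assume that $\Xcal$ contains such a class, and we choose all nonzero cuts from it.

Let $T$ be the forest, ordered by extension, of nonempty sequences $\seq{(\xi_0,\beta_0),\dots,(\xi_n,\beta_n)}$, where $\xi_0>\dots>\xi_n$ in $\Gamma$ and the $\beta_j$ are arbitrary ordinals. For $\xi\le\Gamma$ let $T_\xi$ consist of the nodes with $\xi_n\ge\xi$. This is an explicitly defined tower of derivatives. Its last term is empty and its other terms are proper classes. Put $m_\xi=m(T_\xi)$ for $\xi<\Gamma$.

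In the extension $N(0,T)$ define a sequence of classes as follows. If $\xi<\Gamma$ is zero or a successor, let $N^\xi=N(m_\xi,T_\xi)$. If $\Gamma$ has a largest element, let $N^\Gamma=\V$. If $\gamma\le\Gamma$ is a limit, let $N^\gamma=\bigcap_{\xi<\gamma}N^{\xi+1}$. This definition involves no class recursion, so the sequence exists.

\begin{lemma}\label{lem:limit}
Suppose that $\gamma\le\Gamma$ is a limit and that the $m_\xi$ for $\xi<\gamma$ are bounded, with supremum $\lambda$. Then $N^\gamma$ is a set forcing extension of $W=N(\lambda,T_\gamma)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:models}(c) we have $N^\gamma=\bigcap_{\xi<\gamma}N(m_\xi,T_\gamma)$. If the supremum is attained, this is $W$. Otherwise $\lambda$ is a limit of cuts, so its cofinality $\delta$ in $\V$ is less than $\lambda$. In $\V$ fix an increasing sequence $\seq{n_j:j<\delta}$ cofinal in $\lambda$ with $n_0>\delta$. Then $N^\gamma=\bigcap_{j<\delta}W[H_{n_j,\lambda}]$.

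We finish with an argument of Jech \cite{Jec75}. Since $W\subseteq\V[G_{\ge\lambda}]$, the filter $g=G_{[n_0,\lambda)}$ is generic over $W$. In $W$ let $\Bb_j$ be the complete subalgebra of the completion of $\Pp_{[n_0,\lambda)}$ generated by the values $\bv{p\in\dot H_{n_j,\lambda}}$. These algebras decrease, and $W[g\cap\Bb_j]=W[H_{n_j,\lambda}]$. Let $\Bb=\bigcap_j\Bb_j$, so that $W[g\cap\Bb]\subseteq N^\gamma$.

Given a set of ordinals $x\in N^\gamma$, choose in $W[g]$ a $\Bb_j$-name $\tau_j$ for $x$ for each $j$. We have $W[g]\subseteq\V[G_{\ge n_0}]$, and every $\delta$-sequence of ordinals in the latter model lies in $\V$. So $\seq{\tau_j:j<\delta}\in W$. The values
\[
a_\alpha=\bigvee_{j<\delta}\ \bigwedge_{j\le k<\delta}\bv{\alpha\in\tau_k}
\]
lie in every $\Bb_j$, and $x=\{\alpha:a_\alpha\in g\}$. Thus $x\in W[g\cap\Bb]$. Passing from sets of ordinals to all sets as in Lemma~\ref{lem:models}(c), we get $N^\gamma=W[g\cap\Bb]$.
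\end{proof}

For every limit $\gamma<\Gamma$ the hypothesis of the lemma holds, with bound $m_\gamma$. So $N^\gamma$ satisfies $\ZFC$ and, by forcing invariance, has the same mantle as $N(\lambda,T_\gamma)$. Theorem~\ref{thm:step} now gives $\M(N^\xi)=N^{\xi+1}$ for every $\xi<\Gamma$. Hence $\seq{N^\xi:\xi\le\Gamma}$ is the sequence of inner mantles. It strictly decreases, because $g_{b_t}\in N^\xi\setminus N^{\xi+1}$ for $t\in T_\xi\setminus T_{\xi+1}$.

Consider the last term. If $\Gamma$ has a largest element, it is $\V$. If $\Gamma$ is a limit and the $m_\xi$ are bounded, it satisfies $\ZFC$ by Lemma~\ref{lem:limit}. If the $m_\xi$ are unbounded, then
\[
\V\subseteq N^\Gamma\subseteq\bigcap_{m\in\Ord}\V[G_{\ge m}]=\V.
\]
This case occurs whenever $\Gamma$ has no cofinal subset, since then every set of nodes is disjoint from some $T_\xi$ with $\xi<\Gamma$.

Finally, a countable model of $\ZFC$ expands to a countable model of $\GBC$ with the same sets, by adding a generic global well-order. Taking $\Gamma=\Ord$ gives the last assertion of the theorem.
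\end{proof}

\section{Future work}

For a limit $\Gamma$ with a cofinal subset, Main Theorem~\ref{main:ord} gives a strictly decreasing sequence but does not make its last term equal to $\V$. The obstacle is that germs survive.

\begin{question}
For every such class well-order $\Gamma$, is there a tame class forcing which makes the inner mantles strictly decrease along $\Gamma$ and makes $\M^\Gamma$ the ground model?
\end{question}

The operation which takes an inner model of $\ZF$ to its $\HOD$ is also local, so Theorem~\ref{thm:upper} applies to it. Our lower bound does not carry over, because a single code is enough to keep a set in $\HOD$.

\begin{question}
If the sequence of iterated $\HOD$s halts in every tame class forcing extension, must open determinacy hold?
\end{question}

An extendible cardinal guarantees an outer core, with no assumption about classes beyond $\GBC$. We do not know whether smaller large cardinals have a similar effect.

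\begin{question}
Is the conclusion of Main Theorem~\ref{main:never} consistent with a proper class of supercompact cardinals?
\end{question}

\end{document}
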